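# A short proof of well-posedness for the two-phase Muskat problem with surface tension, for $C^1$ interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hu and Nguyen proved that the two-phase Muskat problem with surface tension, arbitrary viscosities and densities, and rigid Lipschitz walls is locally well-posed for large $H^1$ interfaces whose slope has a log-Dini modulus of continuity. We give a short proof that uses only textbook tools. It shows that uniform continuity of the slope is enough. The idea is to estimate the pressure gradient in a Morrey space instead of in $L^\infty$.

## 1. Introduction

### 1.1 The problem

Let $d\ge1$, $\mu_\pm>0$ and $\varrho_0\in\mathbb R$. The walls $\Gamma^\pm$ are the graphs of $b^\pm\in W^{1,\infty}(\mathbb R^d)$. The fluids occupy $\Omega^+_\eta=\{\eta<z<b^+\}$ and $\Omega_\eta^-=\{b^-<z<\eta\}$. Put
$$\langle p\rangle=\sqrt{1+|p|^2},\qquad P(p)=p/\langle p\rangle,\qquad \mathcal H(\eta)=-\operatorname{div}P(\nabla\eta)+\varrho_0\eta .$$
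The pressures $q^\pm$ are harmonic in $\Omega_\eta^\pm$ and have zero normal derivative on the walls. On the interface,
$$q^--q^+=\mathcal H(\eta),\qquad \partial_t\eta=-\mu_\pm^{-1}(-\nabla\eta,1)\cdot\nabla q^\pm .$$

As in [CHN2, Ng], the elliptic problem is understood variationally. Write $\mu=\mu_\pm$ in the two phases, take gradients phase by phase, and call $q^--q^+$ on the interface the *jump* of $q$. For $g\in H^{1/2}(\mathbb R^d)$, let $q$ minimize $\int\mu^{-1}|\nabla q|^2$ among functions with jump $g$. Its flux $G(\eta)g\in H^{-1/2}$ is defined by
$$\langle G(\eta)g,\psi\rangle=\int\mu^{-1}\nabla q\cdot\nabla\Psi\quad\text{for any }\Psi\text{ with jump }\psi\text{ and }\nabla\Psi\in L^2. \tag{1}$$
The Muskat problem is then
$$\partial_t\eta+G(\eta)\mathcal H(\eta)=0,\qquad\eta(0)=\eta_0. \tag{2}$$

Let $W=H^1\cap W^{1,\infty}(\mathbb R^d)$. On $C^1$ functions its norm is equivalent to that of $H^1\cap\dot C^1$. The condition $\mathcal H(\eta)\in H^{1/2}$ asks for $5/2$ derivatives of $\eta$, so the notion of solution must include some regularity at positive times.

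**Definition.** A *solution* on $[0,T]$ is a function $\eta\in C([0,T];W)$ that stays between the walls at positive distance from them, belongs to $L^\infty_{\rm loc}((0,T];H^s\cap C^s)$ for some $s>5/2$, and satisfies (2) in distributions.

No smallness, and no rate as $t\to0$, is imposed. The uniqueness argument of [CHN2, §5, Step 3] concerns a smaller class. There the solutions must be close to a smooth profile in a time-weighted norm that controls more than three derivatives in $L^2\cap L^\infty$.

### 1.2 Results

**Theorem 1.** *Let $\eta_0\in H^1(\mathbb R^d)$ have a uniformly continuous gradient, with modulus of continuity $\omega$. Suppose its graph lies between the walls and $\operatorname{dist}(\eta_0,\Gamma^\pm)>2r_0>0$. For every integer $m\ge1$ there are $T,C>0$ and a solution of (2) on $[0,T]$ such that $\inf_{t\le T}\operatorname{dist}(\eta(t),\Gamma^\pm)>r_0$ and*
$$\|\nabla\eta(t)-\nabla\eta_0\|_{L^\infty}+\sum_{j=1}^m t^{j/3}\|\nabla^{j+1}\eta(t)\|_{L^\infty}\le C\big(\omega(t^{1/3})+t^{1/12}\big). \tag{3}$$
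*Any two solutions with datum $\eta_0$ coincide on their common interval of existence.*

Let $\Lambda(r)=\log(2+1/r)$ and $\|f\|_{\dot C^{1,\log^\varkappa}}=\sup_{x\ne y}\Lambda(|x-y|)^\varkappa|\nabla f(x)-\nabla f(y)|$.

**Corollary 2** ([CHN2, Theorem 1.1]). *Let $\varkappa>1$ and $m\ge1$. Let $\eta_0\in H^1\cap\dot C^{1,\log^{2\varkappa-1}}$ lie between the walls, with $\operatorname{dist}(\eta_0,\Gamma^\pm)>2r_0>0$. For some $T>0$, (2) has a unique solution $\eta\in C([0,T];H^1\cap\dot C^1)$. It satisfies $\inf_{t\le T}\operatorname{dist}(\eta(t),\Gamma^\pm)>r_0$ and*
$$\sup_{t\le T}\Big(\|\eta(t)\|_{H^1\cap\dot C^{1,\log^\varkappa}}+t^{m/3}|\log t|^\varkappa\|\nabla\eta(t)\|_{\dot C^m}\Big)\le2\|\eta_0\|_{H^1\cap\dot C^{1,\log^\varkappa}}.$$

### 1.3 Previous work and what is new

H. Q. Nguyen [Ng] proved well-posedness of (2) in all subcritical spaces $H^s$, $s>1+d/2$. A.-V. and B.-V. Matioc [MM] treated subcritical $L^p$-based spaces for $d=1$. Chen, Hu and Q.-H. Nguyen [CHN1] reached the scaling-critical class $C^1$ for $d=1$, equal viscosities and no walls.

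For the general problem, the best result I know at this level of regularity is Corollary 2, and the only proof I know is that of [CHN2]. That proof combines:

- a log-Hölder Schauder theory for nonlocal parabolic equations, built on [CHN1];
- a contour formula with singular-integral estimates;
- an endpoint Lipschitz estimate for transmission problems;
- separate estimates for differences of solutions;
- approximation by subcritical solutions, and compactness.

The present proof replaces these by three steps.

1. A Campanato iteration and a Neumann series show that $G(\eta)$ maps $C^\alpha$ to $C^{\alpha-1}$ for $\frac12<\alpha<1$, together with the $L^2$ analogue. The dependence on $\eta$ is smooth *in the Lipschitz norm*. Estimates for differences and higher derivatives then follow from the chain rule.
2. One use of Green's formula compares the linearized operator with a Fourier multiplier. This gives the linear parabolic estimate, one dyadic block at a time.
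3. The contraction principle gives existence and uniqueness.

The Dini condition is used in [CHN2] to bound $\nabla q$ in $L^\infty$. We never need that bound, which is why Theorem 1 holds for every modulus. To my knowledge this extension is new. Logarithms appear only in the last few lines of the paper.

Several ideas are borrowed. The elliptic iteration is Campanato's [Ca]; see [Do] for this approach to transmission problems. Analytic dependence on a Lipschitz boundary goes back to Calderón and Coifman–Meyer [CM]. The time-weighted fixed point follows [DG, An, CS, KL]. Obtaining regularity from translations follows [An, EPS]. The comparison of two fluxes is Alessandrini's identity [Al]. From [CHN1, CHN2] I take the linearization at a smooth profile and the freezing of coefficients at the point of evaluation. No result on the Muskat problem is used.

## 2. Notation

Fix an integer $m\ge0$ and numbers
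$$\alpha<1,\qquad\nu\ge0,\qquad\alpha-\nu>\tfrac12,\qquad\gamma=\tfrac{1+\alpha}3\in(\tfrac12,\tfrac23).$$
Existence and uniqueness use $\nu=0$. A positive $\nu$ serves only to make the rate in (3) independent of the $L^2$ modulus of $\nabla\eta_0$.

Constants $C$ may depend on these parameters, on the physical data and on $\eta_0$. They do not depend on scales, on times, or on the smooth profile $\phi$ chosen later. Constants $C_\phi$ may also depend on $\phi$. We write $f^h=f(\cdot+h)$ and $\|f\|_{\rm Lip}=\|f\|_{W^{1,\infty}}$.

Let $I=\sum_r\Delta_r$ be a Littlewood–Paley decomposition, indexed by the lengths $r\in\{1,\frac12,\frac14,\dots\}$. For $r<1$ we have $\Delta_r=\chi(rD)$, with $\chi$ radial and supported in $\{\frac12\le|\xi|\le2\}$. For $0<\ell\le1$, the operator $S_\ell=\sum_{r\ge\ell}\Delta_r$ is a mollifier at scale comparable to $\ell$. Set
$$|f|_r=\|f\|_{L^\infty}+r^\nu\|f\|_{L^2},\qquad\|f\|_s=\sup_r r^{-s}|\Delta_rf|_r .$$
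The second is the norm of $B^s:=B^s_{\infty,\infty}\cap B^{s-\nu}_{2,\infty}$. Note that $B^{\alpha+j}\subset H^{1/2+j}$ for every $j$. To count derivatives at scale $\ell$, put
$$[f]_\ell=\sum_{|\beta|\le m}\ell^{|\beta|}\|\partial^\beta f\|_{\rm Lip},\qquad\|f\|_{s,\ell}=\sum_{|\beta|\le m}\ell^{|\beta|}\|\partial^\beta f\|_s .$$
By Bernstein's inequalities,
$$\|f\|_{s,\ell}\approx\|f\|_s+\ell^m\|f\|_{s+m}\approx\sup_r r^{-s}(1+\ell/r)^m|\Delta_rf|_r. \tag{4}$$

We use the standard Besov product and composition estimates ([BCD, §2.8], [RS, Ch. 5]). By (4) they hold uniformly in $\ell$: for $s>\nu$, vector-valued $f$, and smooth $F$ with $F(0)=0$,
$$\|fg\|_{s,\ell}\le C\big(\|f\|_{L^\infty}\|g\|_{s,\ell}+\|f\|_{s,\ell}\|g\|_{L^\infty}\big),\qquad\|F(f)\|_{s,\ell}\le C(F,\|f\|_{L^\infty})\|f\|_{s,\ell}. \tag{5}$$

A *bump family* $\mathcal T$ is a bounded set of Schwartz functions with Fourier support in $\{\frac12\le|\xi|\le2\}$. Write
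$$\psi_{r,x}(y)=r^{-d}\psi\Big(\frac{y-x}r\Big),\qquad f_r^*(x)=\sup_{\psi\in\mathcal T}|\langle f,\psi_{r,x}\rangle| .$$
For dyadic $r<1$ only three blocks of $f$ contribute, and the functions in $\mathcal T$ have a common integrable majorant. Young's inequality gives
$$|f^*_r|_r\le C_{\mathcal T}\sum_{r/2\le r'\le2r}|\Delta_{r'}f|_{r'}. \tag{6}$$

Finally, a uniformly continuous $L^2$ function tends to $0$ at infinity. So the datum $\eta_0$ of Theorem 1 is a limit in $W$ of functions in $C_c^\infty$.

## 3. The elliptic estimate

### 3.1 A fixed domain

Write $Z=(y,z)\in\mathbb R^{d+1}$ and identify $x\in\mathbb R^d$ with $(x,0)$. The domain
$$\Omega=\{b^--\eta_0<z<b^+-\eta_0\}$$
contains the slab $|z|\le2r_0$. Choose $\zeta\in C_c^\infty(-2r_0,2r_0)$ equal to $1$ on $[-r_0,r_0]$. For $(h,\eta)$ near $(0,\eta_0)$ in $\mathbb R^d\times W^{1,\infty}$, let
$$\Phi(y,z)=\Big(y-(1-\zeta(z))h,\ \ z+\eta_0(y)+\zeta(z)(\eta-\eta_0)(y)\Big).$$
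This is a small Lipschitz perturbation of a bi-Lipschitz shear of $\mathbb R^{d+1}$, so it is bi-Lipschitz. It sends $(y,0)$ to $(y,\eta(y))$, and it sends $\Omega$ onto the region between the translated walls $(b^\pm)^h$.

Let $G(h,\eta)$ be the operator (1) for these walls. Then $G(0,\eta)=G(\eta)$, and translating the whole configuration gives
$$(G(\eta)g)^h=G(h,\eta^h)\,g^h. \tag{7}$$

Under $\Phi$, the integral in (1) becomes $\int_\Omega A\nabla q\cdot\nabla\Psi$, where
$$A=\mu^{-1}\det(D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-\top},\qquad\mu=\mu_\pm\text{ for }\pm z>0 .$$
Since $D\Phi$ is affine in $(h,\eta)$, the map $(h,\eta)\mapsto A\in L^\infty(\Omega)$ is analytic. For $|z|<r_0$ we have $A(y,z)=A_{\nabla\eta(y)}(z)$, where
$$A_p=\mu^{-1}\begin{pmatrix}I&-p\\-p^\top&\langle p\rangle^2\end{pmatrix}.$$

For a vector field $F\in L^2(\Omega)$, let $\Pi(A)F=\nabla u$ be the Lax–Milgram solution of
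$$\int_\Omega A\nabla u\cdot\nabla\varphi=\int_\Omega F\cdot\nabla\varphi .$$
Here $u$ and the test functions $\varphi$ have no jump and have gradient in $L^2(\Omega)$.

To produce a jump $g$, use the function equal to $e^{z^2\Delta}g$ for $z<0$ and to $0$ for $z>0$. Let $\mathcal Dg$ be its gradient on $\Omega$. By Plancherel's theorem, $\mathcal D:H^{1/2}\to L^2(\Omega)$ is bounded. The flattened pressure and its flux are
$$\nabla q=(I-\Pi(A)A)\mathcal Dg,\qquad G(h,\eta)=\mathcal D^*A\,(I-\Pi(A)A)\,\mathcal D. \tag{8}$$

### 3.2 A Morrey space

Extend functions on $\Omega$ by zero. For $r>0$ and $x\in\mathbb R^d$ define
$$M_rF(x)=\Big(r^{-d-1}\int_{|Z-x|<r}|F|^2\Big)^{1/2},\qquad\|F\|_{\mathcal M}=\|F\|_{L^2}+\sup_{r>0}r^{1-\alpha}|M_rF|_r .$$
Multiplication by an $L^\infty$ function is bounded on $\mathcal M$.

We have $\|M_rF\|_{L^\infty}\le r^{-(d+1)/2}\|F\|_{L^2}$ and $\|M_rF\|_{L^2}\le Cr^{-1/2}\|F\|_{L^2}$. So large scales are harmless:
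$$\sup_{r\ge r_1}r^{1-\alpha}|M_rF|_r\le C(r_1)\|F\|_{L^2}\qquad(r_1>0). \tag{9}$$
Next put
$$I_rF(x)=\int\frac{|F(Z)|\,dZ}{(r+|Z-x|)^{d+1}} .$$
Splitting into dyadic shells gives $I_rF\le C\sum_{j\ge0}M_{2^jr}F$. Since $\alpha<1$ and $|\cdot|_r$ is nondecreasing in $r$,
$$|I_rF|_r\le Cr^{\alpha-1}\|F\|_{\mathcal M}. \tag{10}$$

**Lemma 3.** *The maps $\mathcal D:B^\alpha\to\mathcal M$ and $\mathcal D^*:\mathcal M\to B^{\alpha-1}$ are bounded.*

*Proof.* At height $z<0$, the full gradient of $e^{z^2\Delta}g$ is $|z|^{-d-1}K(\cdot/|z|)*g$, for a fixed vector-valued Schwartz function $K$ of mean zero. The characterization of Besov norms by first differences gives
$$\|\mathcal Dg(\cdot,z)\|_{L^\infty}\le C|z|^{\alpha-1}\|g\|_\alpha,\qquad\|\mathcal Dg(\cdot,z)\|_{L^2}\le C|z|^{\alpha-\nu-1}\|g\|_\alpha .$$
In both $L^2$ and $L^\infty$ we have $\|M_rF\|^2\le Cr^{-1}\int_{-r}^r\|F(\cdot,z)\|^2dz$. These integrals converge because $\alpha-\nu>\frac12$, and the first claim follows.

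If $\psi$ is a Schwartz function, then $|\nabla_Z(e^{z^2\Delta}\psi)|\le C(1+|Z|)^{-d-1}$. This is clear for $|z|\le1$ and follows from the convolution formula for $|z|\ge1$. By scaling,
$$|\langle\mathcal D^*F,\psi_{r,x}\rangle|\le CI_rF(x).$$
Apply this to the kernels of the blocks $\Delta_r$ and use (10). ∎

Let $A_*$ be the matrix $A$ for $(h,\eta)=(0,\eta_0)$.

**Lemma 4.** *$\Pi(A_*)$ is bounded on $\mathcal M$.*

*Proof.* First suppose that $\operatorname{div}(A_p\nabla v)=0$ in the unit ball, with $|p|\le\|\nabla\eta_0\|_{L^\infty}$. Horizontal difference quotients of $v$ solve the same equation. So Caccioppoli's inequality bounds every $\nabla\partial_y^\beta v$ in $L^2$ of a smaller ball. In each half ball the equation expresses $\partial_z^2v$ through $\nabla\partial_yv$, which bounds all remaining derivatives. Sobolev embedding in the half balls gives
$$\sup_{|Z|<1/2}|\nabla v|\le C\|\nabla v\|_{L^2(|Z|<1)}. \tag{11}$$

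Now let $\nabla u=\Pi(A_*)F$, $x\in\mathbb R^d$, $r\le r_0$ and $p=\nabla\eta_0(x)$. Let $v$ solve $\operatorname{div}(A_p\nabla v)=0$ in the ball $|Z-x|<r$, with $v=u$ on its boundary. In this ball $|A_*-A_p|\le C\omega(r)$. The energy estimates give, at $x$,
$$M_r\nabla v\le CM_r\nabla u,\qquad M_r\nabla(u-v)\le C\big(\omega(r)M_r\nabla u+M_rF\big).$$
Together with the rescaled form of (11), this yields, for $0<\theta\le\frac12$,
$$M_{\theta r}\nabla u\le C_0\big(1+\theta^{-(d+1)/2}\omega(r)\big)M_r\nabla u+C_0\theta^{-(d+1)/2}M_rF .$$

Choose $\theta$ with $2C_0\theta^{1-\alpha}\le\frac12$, and then $r_1\le r_0$ with $\omega(r_1)\le\theta^{(d+1)/2}$. Taking norms in $x$, the quantity $E(r)=r^{1-\alpha}|M_r\nabla u|_r$ satisfies
$$E(\theta r)\le\tfrac12E(r)+C\|F\|_{\mathcal M}\qquad(r\le r_1).$$
By (9) and the global energy estimate, $E(r)\le C\|F\|_{L^2}$ for $r\ge\theta r_1$. Iteration gives $\sup_rE(r)\le C\|F\|_{\mathcal M}$. ∎

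### 3.3 Dependence on the interface

Put $K_0=\|\eta_0\|_{\rm Lip}+3$.

**Proposition 5.** *There is an open ball $U\subset W^{1,\infty}$ centred at $\eta_0$, of radius at most $\min(1,r_0/2)$, with the following properties.*

*(a) The map $G:U\to\mathcal L(H^{1/2},H^{-1/2})$ is continuous. For $\eta\in U$, the flattened pressure satisfies $\|\nabla q\|_{\mathcal M}\le C\|g\|_\alpha$.*

*(b) If $\eta_1,\eta_2\in U\cap B^{\alpha+2+m}$ and $[\eta_i]_\ell\le K_0$, then*
$$\|G(\eta_1)g\|_{\alpha-1,\ell}\le C\|g\|_{\alpha,\ell},\qquad\|(G(\eta_1)-G(\eta_2))g\|_{\alpha-1,\ell}\le C[\eta_1-\eta_2]_\ell\|g\|_{\alpha,\ell}.$$

*(c) If $\phi\in U\cap C_c^\infty$, $g\in B^{\alpha+m}$ and $|\beta|=m\ge1$, then*
$$\|\partial^\beta G(\phi)g-G(\phi)\partial^\beta g\|_{\alpha-1}\le C_\phi\|g\|_{\alpha+m-1}.$$

*Proof.* For $A$ near $A_*$ in $L^\infty$,
$$\Pi(A)=\sum_{n\ge0}\big(\Pi(A_*)(A_*-A)\big)^n\,\Pi(A_*).$$
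The series converges in $\mathcal L(L^2)$ and, by Lemma 4, in $\mathcal L(\mathcal M)$. By (8) and Lemma 3, the map $(h,\eta)\mapsto G(h,\eta)$ is therefore analytic near $(0,\eta_0)$, with values in both $\mathcal L(H^{1/2},H^{-1/2})$ and $\mathcal L(B^\alpha,B^{\alpha-1})$. On a small enough ball, each of its derivatives is bounded. This defines $U$ and proves (a).

Let $\eta\in U\cap B^{\alpha+2+m}$ and $g\in B^{\alpha+m}$. The maps $h\mapsto\eta^h\in W^{1,\infty}$ and $h\mapsto g^h\in H^{1/2}$ are of class $C^m$. Differentiating (7) at $h=0$ gives, for $|\beta|\le m$,
$$\partial^\beta(G(\eta)g)=G(\eta)\partial^\beta g+\sum\big(\partial_h^{\beta'}d_\eta^jG\big)(0,\eta)\big[\partial^{\beta_1}\eta,\dots,\partial^{\beta_j}\eta\big]\,\partial^{\beta_0}g .$$
The sum is finite, and in each term $\beta'+\beta_0+\dots+\beta_j=\beta$ and $|\beta_0|<|\beta|$. Each term has $B^{\alpha-1}$ norm at most $C\|\partial^{\beta_0}g\|_\alpha\prod_{i\ge1}\|\partial^{\beta_i}\eta\|_{\rm Lip}$.

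This proves (c). Multiplying by $\ell^{|\beta|}$ gives the first bound in (b). For the second, replace $\eta_1$ by $\eta_2$ one occurrence at a time, using that the derivatives of $G$ are Lipschitz on $U$. ∎

## 4. The linearized equation

Fix $\phi\in U\cap C_c^\infty$ and set
$$Lu=-\operatorname{div}(P'(\nabla\phi)\nabla u)+\varrho_0u,\qquad\mathcal A=G(\phi)L .$$
By (5),
$$\|Lu\|_{\alpha,\ell}\le C\big(\|u\|_{\alpha+2,\ell}+\|\phi\|_{\alpha+2,\ell}\|u\|_{\rm Lip}\big). \tag{12}$$

### 4.1 Comparison with a flat interface

For a slope $|p|\le K_0$ put
$$n_p(\xi)=\sqrt{\langle p\rangle^2|\xi|^2-(p\cdot\xi)^2}\ \ge|\xi|,\qquad G_p=\frac{n_p(D)}{\mu_++\mu_-},\qquad L_p=-P'(p):\nabla^2 .$$
The symbol of $G_pL_p$ is
$$a_p(\xi)=\frac{n_p(\xi)^3}{(\mu_++\mu_-)\langle p\rangle^3}.$$
It is even and homogeneous of degree $3$, and it is smooth and positive for $\xi\ne0$.

Given $\psi$ in a bump family, define $\Psi$ by
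$$\widehat\Psi(\xi,z)=\mp\frac{\mu_\pm}{\mu_++\mu_-}\,\widehat\psi(\xi)\exp\frac{iz\,p\cdot\xi-|z|\,n_p(\xi)}{\langle p\rangle^2}\qquad(\pm z>0).$$
Substitution shows that $\operatorname{div}(A_p\nabla\Psi)=0$ in each half space, that the jump of $\Psi$ is $\psi$, and that $e_z\cdot A_p\nabla\Psi=G_p\psi$ on both sides of $z=0$. Since $\widehat\psi$ is supported in an annulus, $\Psi$ and $\nabla\Psi$ decay faster than any power of $|Z|$, uniformly in $p$ and $\psi$.

**Lemma 6.** *For a bump family $\mathcal T$ and dyadic $r<1$, let*
$$R_ru(x)=\sup_{\psi\in\mathcal T}\big|\langle(\mathcal A-a_p(D))u,\psi_{r,x}\rangle\big|,\qquad p=\nabla\phi(x).$$
*Then, for $0<\ell\le1$, with a constant that also depends on $\mathcal T$,*
$$|R_ru|_r\le C_\phi\,(r^{1-\alpha}+\ell)\,r^{\alpha-1}(1+\ell/r)^{-m}\|u\|_{\alpha+2,\ell}.$$

*Proof.* We first show that
$$|R_ru|_r\le C_\phi\|u\|_{\alpha+2}. \tag{13}$$
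Write $\mathcal A-a_p(D)=(G(\phi)-G_p)L+G_p(L-L_p)$.

*The first term.* Let $q$ be the flattened pressure for the interface $\phi$ and the jump $g=Lu$. Extend it from the slab $|z|<r_0$ to each half space by repeated reflection:
$$\tilde q(y,z)=q^\pm\big(y,\pm\operatorname{dist}(z,2r_0\mathbb Z)\big)\qquad(\pm z>0).$$
By Poincaré's inequality, the local $H^1$ norms of $\tilde q$ in each half space grow at most polynomially.

Let $\Psi_{r,x}(Z)=r^{-d}\Psi((Z-x)/r)$. Using (1) for $G(\phi)$ and Green's formula for $G_p$, we get
$$\langle(G(\phi)-G_p)g,\psi_{r,x}\rangle=\int_{\mathbb R^{d+1}}\big(\mathbf 1_\Omega A\nabla q-A_p\nabla\tilde q\big)\cdot\nabla\Psi_{r,x}. \tag{14}$$
In the slab, $\tilde q=q$ and $|A-A_p|\le C_\phi|y-x|$. Outside it, $|Z-x|\ge|z|\ge r_0$. So the bracket in (14) is everywhere bounded by $C_\phi|Z-x|F$, where
$$F=\mathbf 1_\Omega|\nabla q|+\mathbf 1_{|z|>r_0}|z|^{-1}|\nabla\tilde q| .$$
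The second summand vanishes in the slab and has $L^2$ norm at most $C\|\nabla q\|_{L^2}$. Thus $\|F\|_{\mathcal M}\le C\|g\|_\alpha$, by (9) and Proposition 5(a).

Since $|Z-x|\,|\nabla\Psi_{r,x}|\le Cr(r+|Z-x|)^{-d-1}$, the integral (14) is bounded by $C_\phi\,rI_rF(x)$. By (10), this bound has $|\cdot|_r$ norm at most $C_\phi r^\alpha\|u\|_{\alpha+2}$.

*The second term.* We have $G_p\psi_{r,x}=r^{-1}(G_p\psi)_{r,x}$, and the functions $G_p\psi$ form another bump family. Also
$$(L-L_p)u=\big(P'(p)-P'(\nabla\phi)\big):\nabla^2u+L'u,$$
where $L'$ is a first-order operator with smooth coefficients that does not depend on $p$.

The first part is bounded by $C_\phi|y-x|\,|\nabla^2u(y)|$. The factor $|y-x|$ cancels $r^{-1}$, so by Young's inequality this part contributes at most $C_\phi|\nabla^2u|_r$. By (6), the second part contributes at most $C\|L'u\|_1$. Both are bounded by $C_\phi\|u\|_{\alpha+2}$. This proves (13), and the lemma for $m=0$.

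*The case $m\ge1$.* Because of its Fourier support, each $\psi\in\mathcal T$ can be written as $\sum_{|\beta|=m}\partial^\beta\psi^{(\beta)}$, with the $\psi^{(\beta)}$ in a fixed bump family. Integrate by parts and use
$$\partial^\beta(\mathcal A-a_p(D))u=(\mathcal A-a_p(D))\partial^\beta u+[\partial^\beta,\mathcal A]u .$$
Proposition 5 and the Leibniz rule for $L$ give $\|[\partial^\beta,\mathcal A]u\|_{\alpha-1}\le C_\phi\|u\|_{\alpha+1+m}$. So (13) and (6) yield
$$(\ell/r)^m|R_ru|_r\le C_\phi\ell^m\big(\|u\|_{\alpha+2+m}+r^{\alpha-1}\|u\|_{\alpha+1+m}\big)\le C_\phi(1+\ell r^{\alpha-1})\|u\|_{\alpha+2,\ell}.$$
Adding (13) completes the proof. ∎

### 4.2 Time-weighted spaces

From now on **$\ell=t^{1/3}$**, and $T\le1$ is so small that $[\phi]_\ell\le K_0-1$ for $t\le T$.

Let $\mathcal Y_T$ consist of the $f\in C((0,T];H^{-1/2})$, and $\mathcal X_T$ of the $u\in C([0,T];H^{-1/2})$ with $\partial_tu\in\mathcal Y_T$, for which the following norms are finite:
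$$\|f\|_{\mathcal Y_T}=\sup_{0<t\le T}t^\gamma\|f(t)\|_{\alpha-1,\ell},\qquad\|u\|_{\mathcal X_T}=\sup_{0<t\le T}t^\gamma\|u(t)\|_{\alpha+2,\ell}+\|\partial_tu\|_{\mathcal Y_T}.$$
Both are Banach spaces.

We record a remark on continuity in time. Suppose $u$ is continuous in $H^{-1/2}$ and locally bounded in $B^{\alpha+2}$. Its Littlewood–Paley series converges locally uniformly in $W\cap H^{5/2}$, so $u$ is continuous in that space. Similarly, $\mathcal H(\phi+u)$ is continuous in $H^{-1}$ and locally bounded in $B^\alpha$, hence continuous in $H^{1/2}$. Therefore $\mathcal Au$ is continuous in $H^{-1/2}$, and so is $G(\phi+u)\mathcal H(\phi+u)$ as long as $\phi+u\in U$.

**Lemma 7.** *For $u\in\mathcal X_T$ and $0<t\le T$,*
$$[u(t)-S_\ell u(0)]_\ell\le C\|u\|_{\mathcal X_t},\qquad\text{and hence}\qquad[u(t)]_\ell\le C\big(\|u(0)\|_{\rm Lip}+\|u\|_{\mathcal X_t}\big).$$
*If $\nu=0$, then also $\|u(t)-S_\ell u(0)\|_W\le C\|u\|_{\mathcal X_t}$.*

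*Proof.* Write
$$u(t)-S_\ell u(0)=\sum_{r\ge\ell}\Delta_r\int_0^t\partial_tu+\sum_{r<\ell}\Delta_ru(t).$$
Measure the block at scale $r$ by $r^{-1}(1+\ell/r)^m|\cdot|_r$. By (4), this is at most $C(\ell/r)^{2-\alpha}\|u\|_{\mathcal X_t}$ in the first sum and $C(r/\ell)^{1+\alpha}\|u\|_{\mathcal X_t}$ in the second. Apply Bernstein's inequality and sum the two geometric series. ∎

We measure initial data $u_0\in W$ by
$$e_t(u_0)=\ell\|u_0\|_{\rm Lip}+\sup_r\min(1,\ell/r)\,r^{-1}|\Delta_ru_0|_r .$$
By Bernstein's inequality, $e_t(u_0)\le C\|u_0\|_W$. For $u_0\in C_c^\infty$ we have $e_t(u_0)=O(\ell)$. Consequently $e_t(u_0)\to0$ as $t\to0$ whenever $u_0$ lies in the closure of $C_c^\infty$ in $W$.

If $\nabla u_0$ has modulus of continuity $\omega_0$, then
$$e_t(u_0)\le C\big(\omega_0(\ell)+\ell^\nu\|u_0\|_W\big). \tag{15}$$
Indeed, for $r<1$ the kernel of $\Delta_r$ has mean zero, and $\omega_0(s)\le(1+s/\ell)\omega_0(\ell)$. Hence
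$$r^{-1}\|\Delta_ru_0\|_{L^\infty}\le C\|\Delta_r\nabla u_0\|_{L^\infty}\le C(1+r/\ell)\,\omega_0(\ell).$$
For the $L^2$ part and the block $r=1$, use $\min(1,\ell/r)\,r^\nu\le\ell^\nu$.

### 4.3 The linear estimate

**Proposition 8.** *There is $T_\phi>0$ such that for $T\le T_\phi$, $u_0\in W$ and $f\in\mathcal Y_T$, the problem*
$$\partial_tu+\mathcal Au=f,\qquad u(0)=u_0$$
*has a unique solution $u\in\mathcal X_T$. With $C$ independent of $\phi$,*
$$\|u\|_{\mathcal X_T}\le C\big(e_T(u_0)+\|f\|_{\mathcal Y_T}\big). \tag{16}$$

*Proof.* We first prove (16) as an a priori estimate for $u\in\mathcal X_T$, uniformly for the operators $\mathcal A_\lambda=\lambda\mathcal A+(1-\lambda)|D|^3$, $0\le\lambda\le1$.

Let $a=\lambda a_p+(1-\lambda)|\xi|^3$. Choose $c>0$ so that $a\ge2c$ on $\{\frac12\le|\xi|\le2\}$ for all $\lambda$ and all $|p|\le K_0$. As $\tau\ge0$, $\lambda$ and $p$ vary, the kernels of the multipliers $\chi e^{-\tau(a-c)}$ form a bump family. This family does not depend on $\phi$.

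Fix $x$, take $p=\nabla\phi(x)$, and write the equation as
$$\partial_tu+a(D)u=f-\lambda(\mathcal A-a_p(D))u .$$
Apply Duhamel's formula, then $\Delta_r$ with $r<1$, and evaluate at the same point $x$:
$$|\Delta_ru(t,x)|\le e^{-ct/r^3}(u_0)^*_r(x)+\int_0^te^{-c(t-s)/r^3}\big(f(s)^*_r+R_ru(s)\big)(x)\,ds. \tag{17}$$

Put $\pi(\tau)=\tau^{-\gamma}(1+\tau^{1/3})^{-m}$ and $\Theta=\sup_tt^\gamma\|u(t)\|_{\alpha+2,\ell}$. By (4),
$$\Theta\approx\sup_{t,r}\frac{r^{-1}|\Delta_ru(t)|_r}{\pi(t/r^3)},\qquad\|f\|_{\mathcal Y_T}\approx\sup_{t,r}\frac{r^2|\Delta_rf(t)|_r}{\pi(t/r^3)} .$$
Because $\frac13<\gamma<1$,
$$e^{-c\tau}\le C\min(1,\tau^{1/3})\,\pi(\tau),\qquad\int_0^\tau e^{-c(\tau-\sigma)}\pi(\sigma)\,d\sigma\le C\min(1,\tau)\,\pi(\tau).$$
For the second bound, split the integral at $\tau/2$.

Take the norm $|\cdot|_r$ in (17), and use (6) and Lemma 6. This gives
$$\frac{r^{-1}|\Delta_ru(t)|_r}{\pi(t/r^3)}\le C\big(e_T(u_0)+\|f\|_{\mathcal Y_T}\big)+C_\phi(r^{1-\alpha}+T^{1/3})\min(1,t/r^3)\,\Theta .$$
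The coefficient of $\Theta$ is at most $C_\phi T^{(1-\alpha)/3}$. For the block $r=1$, integrate the equation in time:
$$|\Delta_1u(t)|_1\le|\Delta_1u_0|_1+CT^{1-\gamma}\big(\|f\|_{\mathcal Y_T}+C_\phi\Theta\big).$$
Since $1/\pi(t)\le CT^{1/3}$, this block obeys the same final bound. For small $T$ we absorb the term in $\Theta$ and obtain $\Theta\le C(e_T(u_0)+\|f\|_{\mathcal Y_T})$.

Next, the equation, Proposition 5(b), (12) and Lemma 7 give
$$\|\partial_tu\|_{\mathcal Y_T}\le\|f\|_{\mathcal Y_T}+C\Theta+C_\phi T^\gamma\big(\|u_0\|_{\rm Lip}+\|u\|_{\mathcal X_T}\big).$$
For small $T$ we have $C_\phi T^\gamma\le\min(T^{1/3},\frac12)$, and (16) follows. It implies uniqueness.

For existence, start with $\lambda=0$. Duhamel's formula defines a solution in $C([0,T];H^{-1/2})$. The bounds above hold for it with no error term, so it lies in $\mathcal X_T$. (For the block $r=1$, use that $e^{-t|D|^3}$ is a contraction on $L^2$, together with Bernstein's inequality.)

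Thus the bounded operators
$$\partial_t+\mathcal A_\lambda:\{u\in\mathcal X_T:u(0)=0\}\to\mathcal Y_T$$
are uniformly bounded below, and the one with $\lambda=0$ is onto. By the method of continuity [GT, Theorem 5.2], so is the one with $\lambda=1$. A nonzero datum is handled by subtracting $e^{-t|D|^3}u_0\in\mathcal X_T$. ∎

## 5. Proof of Theorem 1

Write $\eta=\phi+w$ and $w_0=\eta_0-\phi$. Equation (2) becomes
$$\partial_tw+\mathcal Aw=N(w),\qquad N(w):=G(\phi)Lw-G(\phi+w)\mathcal H(\phi+w). \tag{18}$$
Let $\varepsilon_0$ be one third of the radius of $U$. We always take $\|w_0\|_W\le\varepsilon_0$.

### Step 1. The nonlinear term

Let $w_1,w_2\in B^{\alpha+2+m}$ satisfy $[w_i]_\ell\le\varepsilon\le\varepsilon_0$. Put $\eta_i=\phi+w_i$, $v=w_1-w_2$ and
$$K=\|w_1\|_{\alpha+2,\ell}+\|w_2\|_{\alpha+2,\ell}+\|\phi\|_{\alpha+2,\ell}.$$
Then $\mathcal H(\eta_1)-\mathcal H(\eta_2)-Lv=-\operatorname{div}(Q\nabla v)$, where
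$$Q=\int_0^1\Big(P'\big(\nabla\phi+s\nabla w_1+(1-s)\nabla w_2\big)-P'(\nabla\phi)\Big)ds .$$
We have $\|Q\|_{L^\infty}\le C\varepsilon$. By (5), $\|Q\|_{\alpha+1,\ell}\le CK$ and $\|\mathcal H(\eta_2)\|_{\alpha,\ell}\le CK$. Now
$$N(w_1)-N(w_2)=\big(G(\phi)-G(\eta_1)\big)Lv+G(\eta_1)\operatorname{div}(Q\nabla v)-\big(G(\eta_1)-G(\eta_2)\big)\mathcal H(\eta_2).$$
Proposition 5(b), (5) and (12) give
$$\|N(w_1)-N(w_2)\|_{\alpha-1,\ell}\le C\big(\varepsilon\|v\|_{\alpha+2,\ell}+K[v]_\ell\big). \tag{19}$$
Taking $w_2=0$ and using $\|N(0)\|_{\alpha-1,\ell}\le C_\phi$, we get
$$\|N(w)\|_{\alpha-1,\ell}\le C\varepsilon\|w\|_{\alpha+2,\ell}+C_\phi\qquad\text{if }[w]_\ell\le\varepsilon. \tag{20}$$

This bound is linear in the high norm, so it can be absorbed in (16). Hence there is $\varepsilon_1>0$, independent of $\phi$, with the following property. If $T\le T_\phi$ and $w\in\mathcal X_T$ solves (18), with $w(0)\in W$ and $\sup_t[w(t)]_\ell\le\varepsilon_1$, then
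$$\|w\|_{\mathcal X_t}\le Ce_t(w(0))+C_\phi t^\gamma\qquad\text{for every }0<t\le T. \tag{21}$$

### Step 2. Existence

Take $\nu=0$. We choose in turn a small $\delta>0$, a profile $\phi\in C_c^\infty$ with $\|w_0\|_W\le\delta^2$, and a small $T\le T_\phi$. Let
$$\mathcal B=\{w\in\mathcal X_T:\ w(0)=w_0,\ \|w\|_{\mathcal X_T}\le\delta\}.$$
This set is closed. By (16), it contains the solution of the linear problem with datum $w_0$ and $f=0$. For $w_1,w_2\in\mathcal B$, Lemma 7 gives
$$[w_i(t)]_\ell\le C\delta,\qquad[w_1(t)-w_2(t)]_\ell\le C\|w_1-w_2\|_{\mathcal X_T}.$$

For $w\in\mathcal B$, let $\mathcal Fw$ be the solution $u$ of $\partial_tu+\mathcal Au=N(w)$ with $u(0)=w_0$. By (16), (19) and (20),
$$\|\mathcal Fw\|_{\mathcal X_T}\le C\delta^2+C_\phi T^\gamma,\qquad\|\mathcal Fw_1-\mathcal Fw_2\|_{\mathcal X_T}\le(C\delta+C_\phi T^\gamma)\|w_1-w_2\|_{\mathcal X_T}.$$
The constant $C$ does not depend on $\phi$. So for every small enough $\delta$, and then every small enough $T$, the map $\mathcal F$ is a contraction of $\mathcal B$. Thus (18) has exactly one solution $w\in\mathcal B$.

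This solution is continuous in $W$ for $t>0$. Since $w_0$ lies in the closure of $C_c^\infty$ in $W$, Lemma 7 and (21) give
$$\|w(t)-w_0\|_W\le Ce_t(w_0)+C_\phi t^\gamma+\|S_\ell w_0-w_0\|_W\longrightarrow0\qquad(t\to0).$$
Hence $\eta=\phi+w$ is a solution in the sense of §1.1. It stays in $U$, so its distance to the walls is at least $\frac32r_0$.

### Step 3. The estimate (3)

Run Step 2 with $\alpha=\frac78$. Take $\delta$ and $T$ so small that (21) also applies with $\nu=\frac14$. The norms with $\nu=\frac14$ are weaker than those with $\nu=0$, so $w$ belongs to the corresponding space $\mathcal X_T$.

The modulus of continuity of $\nabla w_0$ at $\ell$ is at most $\omega(\ell)+C_\phi\ell$. Also $[\phi-S_\ell\phi]_\ell\le C_\phi\ell$. Lemma 7, (21) and (15), all with $\nu=\frac14$, now give
$$[\eta(t)-S_\ell\eta_0]_\ell\le C_\phi\big(\omega(\ell)+\ell^{1/4}\big).$$
The kernel of $S_\ell$ has integral one and its derivatives have integral zero. Therefore
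$$\|\nabla S_\ell\eta_0-\nabla\eta_0\|_{L^\infty}+\sum_{j=1}^m\ell^j\|\nabla^{j+1}S_\ell\eta_0\|_{L^\infty}\le C\omega(\ell).$$
These two bounds prove (3).

### Step 4. Uniqueness

Consider two solutions with datum $\eta_0$. Take $m=\nu=0$, and take $\alpha>\frac12$ so close to $\frac12$ that both are locally bounded in $B^{\alpha+2}$ for $t>0$. Choose $\delta$ and $\phi$ as in Step 2 for these parameters.

Let $\eta$ be either solution and $w=\eta-\phi$. By continuity, $\|w(t)\|_W\le2\delta^2$ on $[0,2T]$ if $T$ is small. Let $0<\sigma<T$. By the equation, Proposition 5 and the continuity remark in §4.2, the function $w(\sigma+\cdot)$ lies in $\mathcal X_T$.

Since $m=0$, we have $[\,\cdot\,]_\ell=\|\cdot\|_{\rm Lip}$. So (21) applies, and for small $\delta$ and $T$ it gives
$$\|w(\sigma+\cdot)\|_{\mathcal X_T}\le C\delta^2+C_\phi T^\gamma\le\delta,$$
uniformly in $\sigma$. Let $\sigma\to0$. Besov norms are lower semicontinuous under convergence in $H^{-1/2}$, so $w\in\mathcal B$. By Step 2, the two solutions agree on $[0,T]$.

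Finally, let $[0,t_0]$ be the largest interval on which they agree. The function $\eta(t_0)$ satisfies the hypotheses of Theorem 1, for some separation constant. If both solutions continued beyond $t_0$, the same argument would extend their agreement, a contradiction. ∎

## 6. Proof of Corollary 2

Put $k=2\varkappa-1>\varkappa$. Then $\omega(r)\le C\Lambda(r)^{-k}$, so Theorem 1 gives existence, uniqueness and separation from the walls. The right side of (3) is at most $C\Lambda(\ell)^{-k}$. Since $|\log t|\le3\Lambda(\ell)$,
$$t^{m/3}|\log t|^\varkappa\|\nabla\eta(t)\|_{\dot C^m}\le C\Lambda(\ell)^{\varkappa-k}\longrightarrow0\qquad(t\to0).$$

Let $v=\nabla\eta(t)-\nabla\eta_0$. For $|h|\ge\ell$, (3) gives
$$\|v^h-v\|_{L^\infty}\le C\Lambda(\ell)^{-k}.$$
For $|h|\le\ell$, the bound on $\nabla^2\eta$ in (3) gives
$$\|v^h-v\|_{L^\infty}\le C\frac{|h|}{\ell}\Lambda(\ell)^{-k}+\omega(|h|)\le C\Lambda(|h|)^{-k},$$
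where we used $\Lambda(|h|)\le\Lambda(\ell)+\log(\ell/|h|)$. In both cases the bound is at most $C\Lambda(\ell)^{\varkappa-k}\Lambda(|h|)^{-\varkappa}$.

Hence $\eta(t)\to\eta_0$ in $\dot C^{1,\log^\varkappa}$, as well as in $H^1$. The quantity under the supremum in Corollary 2 therefore tends to $\|\eta_0\|_{H^1\cap\dot C^{1,\log^\varkappa}}$ as $t\to0$. If $\eta_0\ne0$, decreasing $T$ gives the stated bound. If $\eta_0=0$, then $\eta\equiv0$ by uniqueness. ∎

The two bounds on $v^h-v$ hold for any $k>0$. So every class $H^1\cap\dot C^{1,\log^k}$ with $k>0$ is propagated without loss.
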